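# Efficient estimation in multiperiod conditional moment models for ergodic time series with a diverging number of instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen (1985) derived the greatest lower bound for the asymptotic covariance of instrumental variable estimators when a residual has mean zero given the history $h$ periods earlier. Feasible estimators attaining this bound have been available only in special cases, such as one-step restrictions or homoskedastic linear models. We construct an estimator that attains it for stationary ergodic processes in general, whenever the bound is positive definite. The residual may be nonlinear, vector valued, discontinuous, serially correlated and conditionally heteroskedastic. We need $2+\delta$ moments, but no mixing condition, no Markov property and no smoothness in the conditioning variables. The method applies a quadratic inference function with spline instruments to blocks of the series, and weights each block using earlier blocks only. We show that full-sample weighting can lose root-$n$ consistency, however slowly the number of instruments grows. For strongly mixing processes and two broad classes of residuals, we also prove that Hansen's bound is the semiparametric efficiency bound.

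## 1. Introduction

Many time series models specify only that an error cannot be predicted from information available $h$ periods earlier. Regressions of overlapping returns [12], asset pricing equations [14] and multistep quantile forecasts all have this form. Any function of the earlier history is a valid instrument, so there are infinitely many estimating equations to combine. When $h>1$ the errors overlap, and the best combination depends jointly on their serial correlation and their conditional variance.

For independent data the theory is well developed. Chamberlain [5] showed that the optimal instrument gives the semiparametric bound, and [6, 20, 23] constructed estimators that attain it. For stationary ergodic data, Hansen [10] and Hansen, Heaton and Ogaki [13] derived the greatest lower bound over all instruments. This leaves two questions. Can the bound be attained without knowing the law of the process? Can an estimator outside the instrumental variable class do better?

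Partial answers exist. For $h=1$, see [26] for Markov regression models and [17] for the bound under quantile restrictions. For $h>1$, efficient procedures for homoskedastic linear models were developed in [14, 15], and a semiparametric bound for linear models in [11]. Conditional heteroskedasticity is allowed in [18, 27], but optimality there is among instruments linear in lagged variables, which can be arbitrarily far from Hansen's bound (Section 4.1). Anatolyev [2] characterized the optimal nonlinear instrument by a recursion whose coefficients solve nonlinear functional equations in the entire past; see also the survey [3]. However, that characterization does not provide a feasible efficient estimator, and an optimal instrument need not exist. To our knowledge, neither question has been answered for general multiperiod restrictions.

Our starting point is the quadratic inference function (QIF) of Qu, Lindsay and Li [22], which Wang, Xue, Qu and Liang [25] combined with splines and a diverging number of estimating equations. The idea is to avoid estimating the nuisance parameters of a covariance. The unknown optimal weight is expanded in a known basis, the resulting scores are stacked, and a quadratic criterion selects their combination. We apply this idea to a single series by treating consecutive blocks as clusters.

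We prove three results. First, the proposed estimator attains Hansen's bound with ergodicity as the only dependence assumption. Second, the usual two-step estimator with a growing set of instruments does not have this property. Third, under strong mixing at an arbitrary rate and a condition on the residual, no regular estimator improves on the bound.

The analysis in [25] rests on eigenvalue bounds for the sample covariance of the stacked scores. Such bounds are unavailable here, because ergodic averages can converge arbitrarily slowly. We replace them with a deterministic inequality from online learning [16] and a conditional identity for the efficient score. Online learning was used for universal prediction of ergodic series in [9], and weights computed from earlier observations were used for martingale-based inference in [19]. The martingale approximation is due to Gordin [8], and its use for efficiency bounds to [10].

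Section 2 describes the model, the estimator and its asymptotic properties. Section 3 establishes the semiparametric bound. Sections 4 and 5 contain examples and discussion. Assumptions and proofs are in the Appendix.

## 2. Estimation procedure and theoretical results

### 2.1. Multiperiod conditional moment models

Let $(Z_t)_{t\in\mathbb Z}$ be a stationary ergodic process in $\mathbb R^d$ with law $P$, of which we observe $Z_1,\dots,Z_n$. Write $\mathcal F_t=\sigma(Z_v:v\le t)$ and $E_t=E(\cdot\mid\mathcal F_t)$. A known function $u$ defines residuals $u_t(\theta)=u(Z_t,\theta)\in\mathbb R^m$ for $\theta\in\Theta\subset\mathbb R^p$. For a known integer $h\ge1$, the model is

$$E_{t-h}\,u_t(\theta_0)=0. \tag{2.1}$$

Put $u_t=u_t(\theta_0)$, and let $D_t$ be the $m\times p$ derivative of $E_{t-h}u_t(\theta)$ at $\theta_0$.

An *instrument* is a measurable function $A_t=A(Z_{t-h},Z_{t-h-1},\dots)$ with $m$ rows. If it has $p$ columns, the equation $\sum_tA_t^\top u_t(\theta)=0$ has the sandwich covariance

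$$V(A)=J_A^{-1}\Omega(A)J_A^{-\top},\qquad J_A=E(A_t^\top D_t),\qquad \Omega(A)=\sum_{|j|<h}E(A_t^\top u_tu_{t-j}^\top A_{t-j}).$$

For $c\in\mathbb R^p$, define

$$\iota(c)=\sup_a\{2E(a_t^\top D_tc)-\Omega(a)\}, \tag{2.2}$$

where $a$ ranges over bounded instruments with one column. By truncation, the supremum is unchanged if we allow all $a$ with $a_t^\top u_t\in L^2$ and $a_t^\top D_t\in L^1$.

We assume $0<\iota(c)<\infty$ for $c\ne0$. Lemma 1 shows that then $\iota(c)=c^\top\mathcal Ic$ for a positive definite matrix $\mathcal I$, and that $\mathcal I^{-1}$ is the greatest lower bound of the matrices $V(A)$. This is Hansen's bound.

### 2.2. Spline instruments

Apply the arctangent to each coordinate of $Z_{t-h},Z_{t-h-1},\dots$. Take all tensor products of linear B-splines with dyadic knots in finitely many of these coordinates, and multiply each by a unit vector of $\mathbb R^m$. List the resulting instruments as $\phi_{1t},\phi_{2t},\dots$, in an order such that $\phi_{kt}$ involves at most $k$ lags.

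Then $|\phi_{kt}|\le1$. Splines approximate continuous functions on a cube uniformly, so the span of the $\phi_{kt}$ is dense in $L^r(\mathcal F_{t-h})^m$ for every $r<\infty$ and every $P$. Let $\Phi_t$ be the $K\times m$ matrix with rows $\phi_{1t}^\top,\dots,\phi_{Kt}^\top$.

### 2.3. Quadratic inference functions for a single series

Reserve the first $n_0$ observations for a pilot estimator $\tilde\theta$. For a block length $T$, set

$$t_i=n_0+iT,\qquad B_i=\{t_{i-1}+h,\dots,t_i\},\qquad 1\le i\le N=\lfloor(n-n_0)/T\rfloor .$$

Thus $h-1$ observations separate consecutive blocks. The extended score of block $i$ is

$$g_i(\theta)=\sum_{t\in B_i}\Phi_tu_t(\theta)\in\mathbb R^K .$$

The spline instruments play the role of the basis matrices in [22, 25]. General basis matrices cannot be used, since they would multiply $u_t$ by later variables and bias the score; compare [21].

The QIF is $G^\top C^{-1}G$, where $G=\sum_i g_i$ and $C=\sum_i g_ig_i^\top$. With $C$ held fixed, its estimating equation is

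$$\sum_i\Gamma^\top g_i(\theta)=0,\qquad \Gamma=C^{-1}\dot G, \tag{2.3}$$

where $\dot G$ is the derivative of $G$. The matrix $C$ accounts for serial correlation and heteroskedasticity without a model for either.

### 2.4. Estimation procedure

We replace $\Gamma$ in (2.3) by a weight computed from earlier blocks. Let $\tilde g_i=g_i(\tilde\theta)$. Let $\dot g_i$ be the $K\times p$ matrix with columns $\{g_i(\tilde\theta+\epsilon e_l)-g_i(\tilde\theta)\}/\epsilon$, where $e_l$ is the $l$th unit vector. Define

$$C_i=n\lambda I+\sum_{j<i}\tilde g_j\tilde g_j^\top,\qquad \Gamma_i=C_i^{-1}\sum_{j<i}\dot g_j . \tag{2.4}$$

The *sequential QIF estimator* is

$$\hat\theta=\tilde\theta-\hat J^{-1}\frac1n\sum_{i=1}^N\Gamma_i^\top\tilde g_i,\qquad \hat J=\frac1n\sum_{i=1}^N\Gamma_i^\top\dot g_i . \tag{2.5}$$

If these expressions are undefined, set $\hat\theta=\tilde\theta$.

We take $\epsilon=\exp(-\sqrt{\log n})$, and let each of $K$, $T$, $1/\lambda$ and $n/n_0$ tend to infinity no faster than a power of $\log n$. For example, all four may be of order $\log n$. These choices do not depend on $P$. Apart from the pilot, the computation takes $n$ times a power of $\log n$ operations and function evaluations.

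### 2.5. Asymptotic properties

Let $s_t$ be the stationary martingale difference sequence of Lemma 1, for which $E(s_ts_t^\top)=\mathcal I$. Put $S_n=n^{-1/2}\sum_{t=1}^ns_t$.

**Theorem 1.** *Under conditions (C1)–(C5) in Appendix A.2, $\hat J\to\mathcal I$ in probability, and*

$$\sqrt n(\hat\theta-\theta_0)=-\mathcal I^{-1}S_n+o_P(1)\ \xrightarrow{\ D\ }\ N(0,\mathcal I^{-1}).$$

**Remark 1.** The theorem does not assume that an optimal instrument exists, or that conditional variances are bounded away from zero. It gives Wald confidence regions based on $(\hat J+\hat J^\top)/2$, with no separate estimate of a long-run variance.

One might expect that sequential weights are unnecessary if $K$ grows slowly enough. This is false even for a mean. Let $Z_t=(Y_t,X_t)$ with $X_t\in\{0,1,\dots\}$, and take $h=1$ and $u_t(\theta)=Y_t-\theta$. The two-step estimator with instruments $1\{X_{t-1}=k\}$, $k\le K_n$, is

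$$\check\theta=\frac{\sum_{k\le K_n}U_k/\hat\sigma_k^2}{\sum_{k\le K_n}n_k/\hat\sigma_k^2}. \tag{2.6}$$

Here $n_k$, $U_k$ and $\hat\sigma_k^2$ are the count, the sum of $Y_t$ and the average of $(Y_t-\bar Y)^2$ over the periods with $X_{t-1}=k$. Empty cells are omitted.

**Theorem 2.** *For every deterministic sequence $K_n\to\infty$, there is a stationary strongly mixing process satisfying (C1)–(C5), with $\theta_0=0$ and $|Y_t|\in\{1,3\}$, for which $\sqrt n\,\check\theta$ is not bounded in probability.*

The cause is correlation between estimated weights and sample moments, a known source of small-sample bias [1]. Without a mixing rate, this bias can dominate at arbitrarily large sample sizes. The estimator (2.5) is efficient for the same process.

## 3. Semiparametric efficiency of Hansen's bound

Hansen's bound compares instrumental variable estimators with one another. To compare all regular estimators, we need nearby processes that satisfy (2.1) exactly. When $h>1$, changing the law of one observation disturbs $h$ overlapping restrictions, and stationarity must be preserved as well.

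**Theorem 3.** *Assume (C1)–(C4), (E1), and either (E2) or (E3). For every $c\in\mathbb R^p$ and all large $n$, there is a stationary ergodic law $P_{n,c}$ with the following properties, where $\theta_n=\theta_0+c/\sqrt n$.*

1. *Under $P_{n,c}$, restriction (2.1) holds exactly at $\theta_n$.*
2. *$\limsup_n E_{P_{n,c}}|u_t(\theta_n)|^2\le E|u_t|^2$.*
3. *The laws of $(Z_1,\dots,Z_n)$ satisfy*

$$\log\frac{dP_{n,c}}{dP}=-c^\top S_n-\tfrac12c^\top\mathcal Ic+o_P(1). \tag{3.1}$$

*The derivative is that of the absolutely continuous part, and $S_n$ may be replaced by a function of the sample.*

**Theorem 4.** *Assume the conditions of Theorem 3, and let $\theta_n^*$ be any sequence of estimators.*

1. *If $\sqrt n(\theta_n^*-\theta_0)-c$ has the same limit law under $P_{n,c}$ for every $c$, that law is the convolution of $N(0,\mathcal I^{-1})$ with a probability measure.*
2. *Let $W\sim N(0,\mathcal I^{-1})$. For every bounded continuous loss $\ell\ge0$ with convex symmetric sublevel sets,*

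$$\sup_{F\text{ finite}}\ \liminf_n\ \max_{c\in F}E_{P_{n,c}}\ell\{\sqrt n(\theta_n^*-\theta_0)-c\}\ \ge\ E\ell(W).$$

*If (C5) also holds, then $\sqrt n(\hat\theta-\theta_0)-c$ converges to $N(0,\mathcal I^{-1})$ under every $P_{n,c}$, so $\hat\theta$ attains both bounds.*

**Remark 2.** The model in this section imposes only stationarity, ergodicity and (2.1). If $Z_t$ is formed by stacking lags, consecutive observations also satisfy overlap identities. By contiguity, the alternatives satisfy these identities throughout the sample with probability tending to one. We do not claim that they satisfy them almost surely.

## 4. Examples

### 4.1. Example 1: Overlapping returns

Let $(X_t)$ and $(\eta_t)$ be independent sequences of bounded symmetric i.i.d. variables. Assume that $E\eta_t^2=1$, and that $|X_t|$ is nonconstant and bounded away from zero. We observe $Z_t=(Y_t,X_t)$, where

$$Y_t=\theta_0+\varepsilon_t+\varepsilon_{t-1},\qquad \varepsilon_t=|X_{t-1}|\eta_t .$$

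Then (2.1) holds with $h=2$ and $u_t(\theta)=Y_t-\theta$. Collecting the coefficient of each $\varepsilon_t$ gives

$$V(a)=\frac{4E(X_{t-1}^2b_t^2)}{(Eb_t)^2}\ \ge\ \frac4{EX_t^{-2}},\qquad b_t=a_t+a_{t+1}.$$

Equality requires $b_t\propto X_{t-1}^{-2}$. Put $w_t=X_{t-1}^{-2}-EX_t^{-2}$. The instruments

$$a_{t+1}=\tfrac12EX_t^{-2}+\sum_{j=0}^J(-1)^j(1-j/J)\,w_{t-j}$$

give $b_t\to X_{t-1}^{-2}$ in $L^2$ as $J\to\infty$. Hence Hansen's bound is $4/EX_t^{-2}$.

No instrument attains this bound. If one did, the sums $\sum_{j\le J}(-1)^jw_{t-j}$ would telescope and remain bounded in probability, contradicting the central limit theorem. So there is no optimal instrument to estimate, but Theorem 1 still applies.

By sign symmetry, the best instrument that is affine in lags of $Y$ and $X$ is a constant, with variance $4EX_t^2$. Its ratio to the bound is $EX_t^2\,EX_t^{-2}$, which can be arbitrarily large.

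### 4.2. Example 2: Multistep quantile forecasts

Let $u_t(\theta)=1\{Y_t\le X_{t-h}^\top\theta\}-\tau$ with bounded regressors. Suppose the conditional density $f_t$ of $Y_t$ given $\mathcal F_{t-h}$ is uniformly bounded and uniformly Lipschitz. Then (C2) holds, and (C3) holds with $\gamma=1/2$ and $D_t=f_t(X_{t-h}^\top\theta_0)X_{t-h}^\top$. Under (C1), (C4) and (C5), the estimator (2.5) attains Hansen's bound without a model for $f_t$.

## 5. Discussion

Hansen's bound can be attained without estimating the optimal instrument. The QIF reduces the choice of instrument to a quadratic problem. Solving that problem sequentially keeps the estimating function a martingale, so no rate in the ergodic theorem is needed.

The results have limits. Theorem 1 is a first-order statement for each fixed $P$, and we have not studied finite-sample performance or data-driven tuning. Condition (C4) excludes a singular bound, where faster rates than $n^{-1/2}$ may be possible. Finally, (2.1) conditions on the whole observed history. Restrictions that condition on a smaller information set need not give martingale block scores, and require a different argument.

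## Appendix: Assumptions and proofs

### A.1. Notation and definitions

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|_q$ for the $L^q(P)$ norm. Constants $C$ may depend on $P$ but not on $n$. A *stationary sequence* is a fixed measurable function of $(Z_t,Z_{t-1},\dots)$.

Let $\mathcal M$ be the Hilbert space of square-integrable stationary scalar sequences $k$ with $E_{t-1}k_t=0$. Truncating and recentering shows that its bounded elements are dense.

For an instrument $a$ with $\xi_t=a_t^\top u_t\in L^2$, put

$$\mu_t(a)=\sum_{j=0}^{h-1}(E_t-E_{t-1})\xi_{t+j},\qquad \rho_t=\sum_{j=1}^{h-1}E_t\xi_{t+j}.$$

Then $\mu(a)\in\mathcal M$, and (2.1) gives

$$\xi_t=\mu_t(a)+\rho_{t-1}-\rho_t . \tag{A.1}$$

Hence $\Omega(a)=E\mu_t(a)^2$, since both equal $\lim n^{-1}E(\sum_{t=1}^n\xi_t)^2$. For $k\in\mathcal M$, stationarity gives

$$E\{\mu_t(a)k_t\}=E\{a_t^\top(\mathcal Ak)_t\},\qquad(\mathcal Ak)_t=E_{t-h}\Big(u_t\sum_{j=0}^{h-1}k_{t-j}\Big). \tag{A.2}$$

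For a matrix instrument, $\mu(A)$ is defined column by column.

We use two standard results. Square-integrable stationary ergodic martingale differences satisfy the central limit theorem [4]. Real martingale differences satisfy the von Bahr–Esseen inequality [28]:

$$E\Big|\sum_iX_i\Big|^q\le2\sum_iE|X_i|^q,\qquad 1\le q\le2. \tag{A.3}$$

### A.2. Assumptions

Conditional expectations are computed from regular conditional distributions. Suprema over $\theta$ are replaced by measurable envelopes when necessary.

**(C1)** The process is stationary and ergodic, and (2.1) holds at an interior point $\theta_0$ of $\Theta$.

**(C2)** For some $\delta>0$ and some neighborhood $\mathcal N$ of $\theta_0$, $E\sup_{\theta\in\mathcal N}|u_t(\theta)|^{2+\delta}<\infty$.

**(C3)** There are $\gamma\in(0,1]$ and a stationary $\mathcal F_{t-h}$-measurable $D_t\in L^2$ such that, as $r\to0$,

$$\Big\|\sup_{|\theta-\theta_0|\le r}|u_t(\theta)-u_t|\Big\|_2=O(r^\gamma),\qquad\Big\|\sup_{|\theta-\theta_0|\le r}|E_{t-h}u_t(\theta)-D_t(\theta-\theta_0)|\Big\|_2=O(r^{1+\gamma}).$$

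**(C4)** $0<\iota(c)<\infty$ for every $c\neq0$.

**(C5)** The pilot is a function of $Z_1,\dots,Z_{n_0}$, and $\tilde\theta-\theta_0=O_P(n_0^{-1/2})$.

The remaining conditions are used only in Section 3.

**(E1)** The strong mixing coefficients of $P$ satisfy $\alpha(j)\to0$.

**(E2)** For each $\theta\in\mathcal N$, the map $z\mapsto u(z,\theta)$ is onto $\mathbb R^m$.

**(E3)** The function $u$ is bounded on $\mathbb R^d\times\mathcal N$. Also, $\Omega(a)\ge c_0E|a_t|^2$ for some $c_0>0$ and all bounded $a$, and $\|E_{t-h}|u_t(\theta)-u_t|^2\|_\infty\to0$ as $\theta\to\theta_0$.

Condition (C3) holds if $u$ has a Lipschitz derivative in $\theta$, with the derivative and its Lipschitz constant in $L^2$. Condition (E2) covers regression residuals, and (E3) is intended for bounded residuals such as those of Example 2. Any root-$n$ consistent estimator can serve in (C5). Lemma 2 supplies one for smooth models.

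### A.3. The efficient score and the pilot

**Lemma 1.** *Under (C1)–(C4), there is an $\mathbb R^p$-valued sequence $s$ with coordinates in $\mathcal M$ such that, with $\mathcal I=E(s_ts_t^\top)$:*

*(a) $\iota(c)=c^\top\mathcal Ic$;*

*(b) $D_t=E_{t-h}\big(u_t\sum_{j=0}^{h-1}s_{t-j}^\top\big)$;*

*(c) $s$ is an $L^2$ limit of sequences $\mu(A)$ in which the columns of $A$ are finite linear combinations of the $\phi_k$;*

*(d) $\mathcal I^{-1}$ is the greatest lower bound of the matrices $V(A)$.*

*Proof.* Let $\mathcal H$ be the closure in $\mathcal M$ of $\{\mu(a):a\text{ bounded}\}$. Rescaling $a$ in (2.2) gives

$$\{E(a_t^\top D_tc)\}^2\le\iota(c)\,E\mu_t(a)^2 .$$

The Riesz theorem therefore yields $s$, with coordinates in $\mathcal H$, such that $E(a_t^\top D_t)=E\{\mu_t(a)s_t^\top\}$ for all bounded $a$. Substitution in (2.2) gives (a). Comparison with (A.2) gives (b).

By Hölder's inequality, $a\mapsto\mu(a)$ is continuous from $L^{2(2+\delta)/\delta}$ to $L^2$. The density of the splines gives (c).

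Finally, $J_A=E\{\mu_t(A)s_t^\top\}$, so the matrix Cauchy–Schwarz inequality gives $V(A)\succeq\mathcal I^{-1}$. Along the sequence in (c), $V(A)\to\mathcal I^{-1}$. ∎

The next construction follows the idea of [7].

**Lemma 2.** *Assume (C1)–(C4). Suppose that $\Theta$ is compact, that $\theta_0$ is the only solution of (2.1), and that $u$ is continuously differentiable in $\theta$ with $E\sup_\theta\{|u_t(\theta)|+|\partial_\theta u_t(\theta)|\}<\infty$. Then (C5) holds for a minimizer of*

$$\sum_{k\ge1}2^{-k}G_k(\theta)^2,\qquad G_k(\theta)=\frac1{n_0}\sum_{t=h+k}^{n_0}\phi_{kt}^\top u_t(\theta).$$

*Proof.* At $\theta_0$, summands at distance $h$ or more are uncorrelated, so the criterion has expectation $O(1/n_0)$. Hence $G_k(\tilde\theta)=O_P(n_0^{-1/2})$ for each fixed $k$.

By the uniform ergodic theorem, each $G_k$ and its derivative converge uniformly to their population versions. The population moments vanish simultaneously only at $\theta_0$, because integrals of splines determine a finite signed measure on each cube. Compactness gives consistency. By Lemma 1(c), finitely many of the population moments have a Jacobian of rank $p$ at $\theta_0$. A first-order expansion of the corresponding $G_k$ gives the rate. ∎

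### A.4. Proof of Theorem 1

Put $\Delta=\tilde\theta-\theta_0$ and $r_n=n_0^{-1/2}\log n$. By (C5), we may replace $\tilde\theta$ by $\theta_0$ whenever $|\Delta|>r_n$. Thus assume $|\Delta|\le r_n\le\epsilon$. Write

$$E^i=E_{t_{i-1}},\qquad g_i=g_i(\theta_0),\qquad \sigma_i=\sum_{t=t_{i-1}+1}^{t_i}s_t,\qquad H_i=E^i\sum_{t\in B_i}\Phi_tD_t .$$

Call $W_i$ *predictable* if it is $\mathcal F_{t_{i-1}}$-measurable. Both $\Delta$ and $\Gamma_i$ are predictable. Define $q\in(1,2)$ by $1/q=1/2+1/(2+\delta)$, and note that $q\le1+\delta/2$.

**Step 1: block moments.** Since $|\Phi_t|\le\sqrt K$, conditions (C2) and (C3) give, uniformly in $i$,

$$\|g_i\|_{2+\delta}+\|\tilde g_i\|_{2+\delta}+\|\dot g_i\|_{2+\delta}+\|\sigma_i\|_2\le n^{o(1)},\qquad\|\tilde g_i-g_i\|_2\le n^{-\gamma/2+o(1)}. \tag{A.4}$$

For $t\in B_i$ we have $t-h\ge t_{i-1}$, so $E^ig_i=0$. Moreover, $E^i(\Phi_tu_ts_v^\top)$ vanishes for $v>t$ because $s$ is a martingale difference, and for $v\le t-h$ by (2.1). All the remaining indices $t-h<v\le t$ occur in $\sigma_i$. Lemma 1(b) therefore gives

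$$E^i(g_i\sigma_i^\top)=H_i . \tag{A.5}$$

Conditioning each summand on $\mathcal F_{t-h}$ and using (C3), we also have

$$E|E^i\dot g_i-H_i|\le CT\sqrt K\,\epsilon^\gamma,\qquad E|E^i\tilde g_i-H_i\Delta|\le CT\sqrt K\,r_n^{1+\gamma}. \tag{A.6}$$

Here $\epsilon^\gamma$ tends to zero faster than every negative power of $\log n$.

Next we show that

$$\frac1n\sum_i\sigma_i\sigma_i^\top\xrightarrow{P}\mathcal I,\qquad E\max_i|\sigma_i|^2=o(n). \tag{A.7}$$

Suppose first that $s$ is bounded. The second claim then follows from $|\sigma_i|\le CT$. In the first, the terms $s_ts_t^\top$ obey the ergodic theorem. The cross terms, grouped by their later index, form a martingale with variance $O(nT)$.

In general, write $s=s'+s''$, where $s'$ is a bounded martingale difference and $\|s''\|_2$ is arbitrarily small. The block sums of $s''$ satisfy $\sum_iE|\sigma_i''|^2\le n\|s''\|_2^2$. Both claims follow by Cauchy–Schwarz.

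**Step 2: reduction to least squares.** By (A.6), $\sum_iE|E^i\dot g_i|=O(n\sqrt K)$. By (A.4) and Doob's inequality, the partial sums of $\dot g_i-E^i\dot g_i$ are uniformly $O_P(n^{1/2+o(1)})$. Since $C_i\succeq n\lambda I$, it follows that

$$P\big(\max_i|\Gamma_i|\le b_n\big)\to1,\qquad b_n=K/\lambda. \tag{A.8}$$

Let $W_i$ be any predictable $K\times p$ matrices with $|W_i|\le b_n$. We claim that

$$\sum_iW_i^\top(\dot g_i-g_i\sigma_i^\top)=o_P(n). \tag{A.9}$$

By (A.5) and (A.6), the conditional means contribute $O_P(nb_n\sqrt K\epsilon^\gamma)=o_P(n)$. By (A.4) and Hölder's inequality, each summand has $L^q$ norm at most $n^{o(1)}$. Hence (A.3) bounds the centered sum by $n^{1/q+o(1)}$ in $L^q$. This proves (A.9).

Define the convex quadratic functions

$$f_i(\Gamma)=|\Gamma^\top\tilde g_i|^2-2\operatorname{tr}(\Gamma^\top\dot g_i).$$

By (A.4), replacing $\tilde g_i$ with $g_i$ changes $\sum_if_i(W_i)$ by $O_P(n^{1-\gamma/2+o(1)})$. Together with (A.9), this gives

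$$\sum_if_i(W_i)=\sum_i|W_i^\top g_i-\sigma_i|^2-\sum_i|\sigma_i|^2+o_P(n). \tag{A.10}$$

Thus the observable criterion measures, up to a term free of $W_i$, the squared distance to the unobservable efficient score.

**Step 3: recovery of the efficient score.** The matrix $\Gamma_i$ minimizes $n\lambda|\Gamma|^2+\sum_{j<i}f_j(\Gamma)$. Induction on $N$, as in [16], gives for every $\Gamma^*$

$$\sum_{i=1}^Nf_i(\Gamma_{i+1})\le n\lambda|\Gamma^*|^2+\sum_{i=1}^Nf_i(\Gamma^*).$$

By (2.4), $\Gamma_{i+1}-\Gamma_i=-\frac12C_{i+1}^{-1}\nabla f_i(\Gamma_i)$. Convexity then gives

$$f_i(\Gamma_i)-f_i(\Gamma_{i+1})\le|\nabla f_i(\Gamma_i)|^2/(2n\lambda).$$

On the event in (A.8), $|\nabla f_i(\Gamma_i)|\le X_i:=2(b_n|\tilde g_i|^2+|\dot g_i|)$. Since $\|X_i\|_q\le n^{o(1)}$,

$$\frac1{n\lambda}\sum_iX_i^2\le\frac1{n\lambda}\Big(\sum_iX_i^q\Big)^{2/q}=O_P(n^{2/q-1+o(1)})=o_P(n).$$

Fix $\eta>0$. By Lemma 1(c), choose a finite spline combination $A$ with $E|\mu_t(A)-s_t|^2\le\eta$. For large $n$, write $A_t=\Phi_t^\top\Gamma^*$, padding the coefficients with zeros. Then $n\lambda|\Gamma^*|^2=o(n)$.

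Put $\bar\Gamma_i=\Gamma_i1\{|\Gamma_i|\le b_n\}$ and $\zeta_i=\bar\Gamma_i^\top g_i-\sigma_i$. Apply (A.10) to $\bar\Gamma_i$ and to $\Gamma^*$. The preceding three displays give

$$\sum_i|\zeta_i|^2\le\sum_i|\Gamma^{*\top}g_i-\sigma_i|^2+o_P(n).$$

By (A.1), each term on the right has expectation at most $2T\eta+C_A$, where $C_A$ does not depend on $n$. Since $N=o(n)$ and $\eta$ is arbitrary, Markov's inequality yields

$$\sum_i|\zeta_i|^2=o_P(n). \tag{A.11}$$

The $\zeta_i$ are martingale differences. By (A.4),

$$E\max_i|\bar\Gamma_i^\top g_i|^2\le n^{2/(2+\delta)+o(1)}=o(n),$$

so (A.7) gives $E\max_i|\zeta_i|^2=o(n)$. Stop $\sum_i\zeta_i$ when $\sum_i|\zeta_i|^2$ first exceeds $\eta n$. The stopped sum has second moment at most $\eta n+o(n)$. By (A.11), it equals the full sum with probability tending to one. Hence $\sum_i\zeta_i=o_P(\sqrt n)$.

Only $o(n)$ of the indices $1,\dots,n$ are missing from $\sum_i\sigma_i$. Therefore

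$$n^{-1/2}\sum_i\Gamma_i^\top g_i=S_n+o_P(1). \tag{A.12}$$

Also, (A.7), (A.9), (A.11) and Cauchy–Schwarz give

$$\hat J=\frac1n\sum_i(\sigma_i+\zeta_i)\sigma_i^\top+o_P(1)\xrightarrow{P}\mathcal I .$$

**Step 4: removal of the pilot.** Let $R_i=\tilde g_i-g_i-\dot g_i\Delta$. By (A.4), $\|R_i\|_2\le n^{-\gamma/2+o(1)}$. Hence

$$\sum_i\bar\Gamma_i^\top(R_i-E^iR_i)=O_P(n^{1/2-\gamma/2+o(1)})=o_P(\sqrt n).$$

By (A.6),

$$\sum_i\bar\Gamma_i^\top E^iR_i=O_P\big(nb_n\sqrt K\,r_n\epsilon^\gamma\big)=o_P(\sqrt n).$$

Definition (2.5) gives $\hat\theta-\theta_0=-\hat J^{-1}n^{-1}\sum_i\Gamma_i^\top(g_i+R_i)$. The theorem follows from (A.12) and the martingale central limit theorem. ∎

### A.5. Proof of Theorem 2

We concatenate independent episodes. Each period has a label, and $X_{t-1}$ is the label of period $t$. The signs of the $Y_t$ are independent fair signs, independent of the episode types.

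An episode of type 0 consists of one period, with label 0 and $|Y_t|=1$. An episode of type $j\ge1$ passes through $k_j$ labels reserved for that type, and spends $2L_j$ periods on each. In the first $L_j$ of these periods, $|Y_t|=1$. In the next $L_j$, $|Y_t|=1$ if the first half has positive sum, and $|Y_t|=3$ otherwise.

Choose the parameters inductively. Let $\kappa_{j-1}$ be the number of labels used by types below $j$, and put $k_j=8^j\kappa_{j-1}$. Choose $k_j$ new labels, all larger than $K_{N_{j-1}}$ if $j>1$. Then choose a sample size $N_j$, divisible by $2^{j+1}k_j$, so large that $K_{N_j}$ exceeds these labels. Put $L_j=N_j/(2^{j+1}k_j)$.

Give type $j$ probability $1/N_j$, and give type 0 the remaining positive probability. Type $j$ has length $2^{-j}N_j$, so the mean episode length $\bar L$ is finite. The current episode and the position within it form an irreducible, aperiodic, positive recurrent countable Markov chain. Its stationary version makes $(Z_t)$ strongly mixing. Conditions (C1)–(C5) hold with the sample mean as pilot and $\mathcal I=E\{1/E_{t-1}Y_t^2\}\in[1/9,1]$.

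Take $n=N_j$ and let $j\to\infty$. Since $\bar Y=O_P(n^{-1/2})$, replacing $\bar Y$ by zero changes the numerator of (2.6) by $O_P(\sqrt n)$. The denominator is at most $2n$ with probability tending to one. After the replacement, all weights are at most one. Types above $j$ do not enter (2.6). For the labels of types below $j$, Cauchy–Schwarz gives

$$E\sum_k|U_k|\le3\sqrt{\kappa_{j-1}n}. \tag{A.13}$$

The episode covering period 1 has length $O_P(1)$, and its type is below $j$ with probability tending to one. Consider the next $n$ episodes. With probability tending to $e^{-1}/(4\bar L)$, exactly one has type $j$ and it is among the first $\lfloor n/(4\bar L)\rfloor$. By the law of large numbers, these first episodes lie inside the sample with probability tending to one.

The type-$j$ episode contributes $k_j$ independent terms $w(U'+U'')$ to the numerator. Here $U'$ and $U''$ are the two half-sums for a label, and $w$ equals $1$ if $U'>0$ and $1/5$ otherwise. Each term has variance $O(L_j)$ and mean $\frac45E(U')^+\ge c_1\sqrt{L_j}$, for an absolute constant $c_1>0$. By Chebyshev's inequality, with probability tending to one their sum is at least

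$$\tfrac12c_1k_j\sqrt{L_j}=c_2\,2^j\sqrt{\kappa_{j-1}n},\qquad c_2>0.$$

This dominates (A.13). Thus $\sqrt n\,\check\theta$ exceeds a fixed multiple of $2^j$ with probability bounded away from zero. ∎

### A.6. Proof of Theorem 3

We tilt the conditional laws, repair the small remaining violation of (2.1), and then restore stationarity. For $c=0$, take $P_{n,0}=P$.

**Step 1: replacement laws.** There are numbers $\varrho_n=O(\sqrt n)$ and laws $\nu_w$ on $\mathbb R^d$, measurable in $w$ and defined for $|w|\in\{0,\varrho_n\}$, such that

$$\int u(z,\theta_n)\,d\nu_w=w,\qquad\int|u(z,\theta_n)|^2d\nu_w\le C\varrho_n^2,\qquad\int|u(z,\theta_n)|^2d\nu_0\le C. \tag{A.14}$$

Under (E2), take $\varrho_n=\sqrt n$. For $w\ne0$, mix $2m$ points at which $u(z,\theta_n)=\pm\sqrt{mn}\,e_l$. Let $\nu_0$ be a point mass at a zero of $u(\cdot,\theta_n)$.

Under (E3), let $\bar u_n$ and $\Sigma_n$ be the mean and covariance of $u_t(\theta_n)$. Then $\bar u_n\to0$ and $\Sigma_n\to E(u_tu_t^\top)$. The limit is nonsingular, by (E3) applied to constant instruments. Take $\varrho_n$ to be a small constant, and give $\nu_w$ the density

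$$1+(w-\bar u_n)^\top\Sigma_n^{-1}\{u(z,\theta_n)-\bar u_n\}$$

with respect to the law of $Z_t$.

**Step 2: an approximate tilt.** We construct $k=k^{(n)}\in\mathcal M$ with $|k_t|\le1/2$ such that

$$\|\sqrt n\,k_t+c^\top s_t\|_2\to0,\qquad \frac{nE|v_t|}{\varrho_n}\to0,\qquad v_t:=E_{t-h}\Big\{u_t(\theta_n)\prod_{j=0}^{h-1}(1+k_{t-j})\Big\}. \tag{A.15}$$

Under (E2), first take $k=-c^\top s'/\sqrt n$ for a bounded stationary martingale difference $s'$. By (C3) and Lemma 1(b),

$$\limsup_n\sqrt n\,E|v_t|\le h|c|\,\|u_t\|_2\,\|s_t-s'_t\|_2 .$$

Letting $s'\to s$ sufficiently slowly proves (A.15).

Under (E3), the operator $\mathcal A:\mathcal M\to L^2(\mathcal F_{t-h})^m$ is bounded. By (A.2), its adjoint is $a\mapsto\mu(a)$, which is bounded below. Hence $\mathcal A^+=\mathcal A^*(\mathcal A\mathcal A^*)^{-1}$ is a bounded right inverse. Lemma 1(b) and (c) give $\mathcal A^+(Dc)=c^\top s$.

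Define $\mathcal A_n$ with $u_t(\theta_n)$ in place of $u_t$. By (E3), $\mathcal A_n\to\mathcal A$ and $\mathcal A_n^+\to\mathcal A^+$ in operator norm. Expand

$$v=\beta_n+\mathcal A_nk+\mathcal R_n(k),\qquad\beta_n=E_{t-h}u_t(\theta_n),$$

where $\mathcal R_n$ collects the products of two or more factors $k_{t-j}$. By (C3), $\sqrt n\beta_n\to Dc$ in $L^2$.

For $x\in\mathcal M$, define $\mathcal Tx$ by clipping $x_t$ to $[-\eta,\eta]$ and subtracting the conditional mean given $\mathcal F_{t-1}$. Then $\mathcal T$ is 1-Lipschitz on $\mathcal M$ and $|\mathcal Tx|\le2\eta$. Consequently $\mathcal R_n\circ\mathcal T$ is $C\eta$-Lipschitz. For a small fixed $\eta\le1/4$, the map

$$\Psi_n(x)=-\mathcal A_n^+\{\beta_n+\mathcal R_n(\mathcal Tx)\}$$

is a contraction with factor $1/2$. Let $x_n$ be its fixed point, and put $x_n^0=-c^\top s/\sqrt n$.

We have $\sqrt n\,\mathcal Tx_n^0\to-c^\top s$ in $L^2$. Each further factor in $\mathcal R_n(\mathcal Tx_n^0)$ is bounded and tends to zero in probability. Thus $\sqrt n\,\mathcal R_n(\mathcal Tx_n^0)\to0$ in $L^2$, and

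$$\|x_n-x_n^0\|_2\le2\|\Psi_n(x_n^0)-x_n^0\|_2=o(n^{-1/2}).$$

In particular, $nx_n^2$ is uniformly integrable. Set $k=\mathcal Tx_n$. The first part of (A.15) follows. Also $v=\mathcal A_n(k-x_n)$, so

$$E|v_t|\le CE\big(|x_n|1\{|x_n|>\eta\}\big)=o(1/n).$$

This proves (A.15).

**Step 3: an exact stationary law.** Fix an integer $\kappa\ge2$ and a number $b>1$. Put $M=\kappa n$ and

$$L_t=\prod_{j=2-h}^t(1+k_j),\qquad\Lambda_n=\prod_{j=1}^n(1+k_j),$$

where empty products equal one. By (A.15), $\max_{1\le t\le M}|k_t|\to0$ in probability. Expanding the logarithm and applying the ergodic theorem gives

$$\log\Lambda_n=-c^\top S_n-\tfrac12c^\top\mathcal Ic+o_P(1). \tag{A.16}$$

In the same way, $L_M$ converges in law to a lognormal variable with mean one. Since $E\Lambda_n=EL_M=1$, both sequences are uniformly integrable. So is the family of all $L_t=E_tL_M$ with $t\le M$.

Let $Q=L_M\cdot P$. Then $E_Q\{u_t(\theta_n)\mid\mathcal F_{t-h}\}=v_t$ for $1\le t\le M$. Let $\tau$ be the first time that $L_t>b$. Draw $Z$ from $Q$, and use independent randomizations to define $Z'_1,\dots,Z'_M$ as follows.

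- If $t\ge\tau+h$, draw $Z_t'$ from $\nu_0$.
- Otherwise, with probability $\pi_t=|v_t|/(|v_t|+\varrho_n)$, draw $Z_t'$ from $\nu_w$ with $w=-\varrho_nv_t/|v_t|$. With the remaining probability, put $Z_t'=Z_t$.

The choice between the two cases is $\mathcal F_{t-h}$-measurable, and $(1-\pi_t)v_t+\pi_tw=0$. Thus $u(Z_t',\theta_n)$ has mean zero given $\mathcal F_{t-h}$ and the earlier randomizations.

Concatenate independent copies of $(Z_1',\dots,Z_M')$, and shift the origin uniformly over $M$ positions. The resulting process is stationary and ergodic. By the tower property, it satisfies (2.1) at $\theta_n$ with respect to its own filtration. Denote its law by $P_n^{\kappa,b}$.

Put $\omega_\kappa(b)=\limsup_nQ(\tau\le M)$. Doob's inequality gives $P(\tau\le M)\le1/b$, so uniform integrability gives $\omega_\kappa(b)\to0$ as $b\to\infty$. The probability that any observation in a copy is replaced is at most

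$$Q(\tau\le M)+MbE|v_t|/\varrho_n\le\omega_\kappa(b)+o(1). \tag{A.17}$$

The stopped density $L^*=L_{(\tau+h)\wedge M}$ has mean one and is at most $b(3/2)^{h+1}$. By (A.14), the second moment of the residual under $P_n^{\kappa,b}$ is at most

$$E\Big\{L^*\frac1M\sum_{t=1}^M|u_t(\theta_n)|^2\Big\}+Cb\varrho_nE|v_t|+CQ(\tau\le M)\ \le\ E|u_t|^2+C\omega_\kappa(b)+o(1). \tag{A.18}$$

The last inequality uses the $L^1$ ergodic theorem, (C3), (A.15) and $\varrho_n^2=O(n)$.

**Step 4: the law of the sample.** By Lemma 1(c), (A.1) and a diagonal argument, there is a function $S_n'$ of $Z_1,\dots,Z_n$ with $S_n'-S_n=o_P(1)$. By (A.16), there is then a positive function $\Lambda_n'$ of the sample with $\Lambda_n'-\Lambda_n=o_P(1)$.

Let $Q_n^0$ be the law of $(Z_1,\dots,Z_n)$ under $\Lambda_n\cdot P$. Uniform integrability gives $\lim_{B\to\infty}\limsup_nE|\Lambda_n-\Lambda_n'\wedge B|=0$. Hence

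$$dQ_n^0/dP=E(\Lambda_n\mid Z_1,\dots,Z_n)=\Lambda_n+o_P(1). \tag{A.19}$$

We claim that the $Q$-law of $(Z_{t+1},\dots,Z_{t+n})$ is within $o(1)$ of $Q_n^0$ in total variation, uniformly in $0\le t\le M-n$.

Take any sequence $t=t(n)$ in this range. Let $\Lambda$ and $\Lambda'$ be the shifts by $t$ of $\Lambda_n$ and $\Lambda_n'$, and put $L'=L_{t-\lceil\sqrt n\rceil}$. By (A.15), $L_t-L'=o_P(1)$. The variables $L_t$, $\Lambda$ and $L_t\Lambda=L_{t+n}$ are uniformly integrable. Therefore, as $n\to\infty$ and then $B\to\infty$,

$$E|L_t\Lambda-(L'\wedge B)(\Lambda'\wedge B)|\to0,\qquad E(L'\wedge B)\to1,\qquad E|\Lambda-\Lambda'\wedge B|\to0 .$$

For every event $F$ determined by $Z_{t+1},\dots,Z_{t+n}$, the covariance inequality for bounded variables under strong mixing gives

$$|\operatorname{Cov}\{L'\wedge B,\ (\Lambda'\wedge B)1_F\}|\le4B^2\alpha(\lceil\sqrt n\rceil)\to0 .$$

Thus $\sup_F|E(L_t\Lambda1_F)-E(\Lambda1_F)|\to0$, which proves the claim.

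Under $P_n^{\kappa,b}$, the sample lies within a single copy with probability at least $1-1/\kappa$. By the claim and (A.17), its law is within $1/\kappa+\omega_\kappa(b)+o(1)$ of $Q_n^0$.

Choose $b=b(\kappa)$ with $\omega_\kappa(b)\le1/\kappa$, and let $\kappa\to\infty$ sufficiently slowly with $n$. This defines $P_{n,c}$. Part 1 holds by Step 3, and part 2 by (A.18). The law of the sample is within $o(1)$ of $Q_n^0$ in total variation, so (A.16) and (A.19) give part 3. ∎

### A.7. Proof of Theorem 4

By (3.1), the experiments $(P_{n,c}:c\in\mathbb R^p)$ are locally asymptotically normal with information $\mathcal I$. The target is $\theta_0+c/\sqrt n$. Parts 1 and 2 are then the Hájek–Le Cam convolution and minimax theorems [24, Theorems 3.11.2 and 3.11.5].

By Theorem 1, $\sqrt n(\hat\theta-\theta_0)$ and the log-likelihood ratio are jointly asymptotically normal under $P$, with covariance $\mathcal I^{-1}\mathcal Ic=c$. Le Cam's third lemma gives $\sqrt n(\hat\theta-\theta_0)\to N(c,\mathcal I^{-1})$ under $P_{n,c}$. ∎

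## References

[1] Altonji, J. G. and Segal, L. M. (1996). Small-sample bias in GMM estimation of covariance structures. *J. Bus. Econom. Statist.* **14** 353–366.

[2] Anatolyev, S. (2003). The form of the optimal nonlinear instrument for multiperiod conditional moment restrictions. *Econometric Theory* **19** 602–609.

[3] Anatolyev, S. (2007). Optimal instruments in time series: A survey. *J. Econ. Surveys* **21** 143–173.

[4] Billingsley, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

[5] Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* **34** 305–334.

[6] Donald, S. G., Imbens, G. W. and Newey, W. K. (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. *J. Econometrics* **117** 55–93.

[7] Domínguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models defined by conditional moment restrictions. *Econometrica* **72** 1601–1615.

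[8] Gordin, M. I. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* **10** 1174–1176.

[9] Györfi, L. and Lugosi, G. (2002). Strategies for sequential prediction of stationary time series. In *Modeling Uncertainty* 225–248. Kluwer.

[10] Hansen, L. P. (1985). A method for calculating bounds on the asymptotic covariance matrices of generalized method of moments estimators. *J. Econometrics* **30** 203–238.

[11] Hansen, L. P. (1993). Semiparametric efficiency bounds for linear time-series models. In *Models, Methods, and Applications of Econometrics* (P. C. B. Phillips, ed.). Blackwell.

[12] Hansen, L. P. and Hodrick, R. J. (1980). Forward exchange rates as optimal predictors of future spot rates: An econometric analysis. *J. Polit. Econ.* **88** 829–853.

[13] Hansen, L. P., Heaton, J. C. and Ogaki, M. (1988). Efficiency bounds implied by multiperiod conditional moment restrictions. *J. Amer. Statist. Assoc.* **83** 863–871.

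[14] Hansen, L. P. and Singleton, K. J. (1996). Efficient estimation of linear asset-pricing models with moving average errors. *J. Bus. Econom. Statist.* **14** 53–68.

[15] Hayashi, F. and Sims, C. (1983). Nearly efficient estimation of time series models with predetermined, but not exogenous, instruments. *Econometrica* **51** 783–798.

[16] Kalai, A. and Vempala, S. (2005). Efficient algorithms for online decision problems. *J. Comput. System Sci.* **71** 291–307.

[17] Komunjer, I. and Vuong, Q. (2010). Semiparametric efficiency bound in time-series models for conditional quantiles. *Econometric Theory* **26** 383–405.

[18] Kuersteiner, G. M. (2012). Kernel-weighted GMM estimators for linear time series models. *J. Econometrics* **170** 399–421.

[19] Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Ann. Statist.* **44** 713–742.

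[20] Newey, W. K. (1990). Efficient instrumental variables estimation of nonlinear models. *Econometrica* **58** 809–837.

[21] Pepe, M. S. and Anderson, G. L. (1994). A cautionary note on inference for marginal regression models with longitudinal data and general correlated response data. *Comm. Statist. Simulation Comput.* **23** 939–951.

[22] Qu, A., Lindsay, B. G. and Li, B. (2000). Improving generalised estimating equations using quadratic inference functions. *Biometrika* **87** 823–836.

[23] Robinson, P. M. (1987). Asymptotically efficient estimation in the presence of heteroskedasticity of unknown form. *Econometrica* **55** 875–891.

[24] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[25] Wang, L., Xue, L., Qu, A. and Liang, H. (2014). Estimation and model selection in generalized additive partial linear models for correlated data with diverging number of covariates. *Ann. Statist.* **42** 592–624.

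[26] Wefelmeyer, W. (1996). Quasi-likelihood models and optimal inference. *Ann. Statist.* **24** 405–422.

[27] West, K. D., Wong, K.-F. and Anatolyev, S. (2009). Instrumental variables estimation of heteroskedastic linear models using all lags of instruments. *Econometric Rev.* **28** 441–467.

[28] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.
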